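\documentclass[11pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage[sc]{mathpazo}
\usepackage[margin=1.1in]{geometry}
\usepackage[small,it]{caption}
\usepackage{tikz}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\av}[1]{\mathrm{Av}(#1)}
\newcommand{\grid}{\mathrm{Grid}}
\newcommand{\lev}{\mathrm{lev}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\M}{\mathcal{M}}

\title{Partial Well Order in Grid Classes\\ without Unique Griddings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Brignall's characterisation of the partially well-ordered classes in a family of generalised grid classes. For necessity, one formula produces an infinite antichain from any cycle in the graph of the matrix, or from any path joining two cells that are not monotone griddable. Incomparability is proved by counting points, and there is no need to show that any permutation has a unique gridding. For sufficiency, we delete monotone leaves one at a time and store their points in labels. The Murphy--Vatter theorem on monotone grid classes is reproved along the way.
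\end{abstract}

\section{Introduction}

Finite structures ordered by containment admit no infinite descending chain, so a set of them is \emph{partially well-ordered} precisely when it has no infinite \emph{antichain}, that is, no infinite subset whose members are pairwise incomparable. Proofs that a set has this property usually go back to Higman~\cite{higman} or Nash-Williams~\cite{nw}. Proofs that it does not usually exhibit long path-like structures with marked ends, and most of the effort is spent on controlling how one of these can embed in another.

Our structures are permutations. We identify a permutation $\pi$ with the set of points $(i,\pi(i))$, and more generally with any finite set of points whose coordinates are in the same relative order. An \emph{embedding} of $\sigma$ in $\pi$ is an injection between their points that preserves both the left-to-right and the bottom-to-top order. We write $\sigma\le\pi$ if there is one. A \emph{permutation class} is a downset for this order, and $\av{\beta}$ is the class of permutations in which $\beta$ does not embed.

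A matrix $\M$ of permutation classes defines a \emph{grid class} $\grid(\M)$, whose members can be cut into cells with contents prescribed by $\M$. (Section~\ref{sec-definitions} has the details.) Murphy and Vatter~\cite{mv} showed that if the non-empty entries are all monotone, then $\grid(\M)$ is partially well-ordered exactly when a graph $G_\M$ associated with $\M$ is a forest. Vatter and Waton~\cite{vw} later shortened the proof for forests. Our aim is a simple proof of the following generalisation.

\begin{theorem}[Brignall~\cite{brignall}]\label{thm-main}
Suppose that each non-empty entry of the gridding matrix $\M$ is either monotone, or is a class that is not monotone griddable and has only finitely many simple permutations. Then $\grid(\M)$ is partially well-ordered if and only if $G_\M$ is a forest in which no component has more than one non-monotone cell.
\end{theorem}

As in~\cite{brignall}, the harder direction is obtained under weaker hypotheses.

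\begin{theorem}[Brignall~\cite{brignall}]\label{thm-antichain}
Suppose that all non-empty entries of $\M$ are infinite classes. If $G_\M$ contains a cycle, or if two cells that are not monotone griddable lie in the same component of $G_\M$, then $\grid(\M)$ contains an infinite antichain.
\end{theorem}

The original proof of Theorem~\ref{thm-antichain} quotes~\cite{mv} for cycles. Otherwise it reduces $\M$ to a normal form by symmetries of rows and columns, develops a theory of grid pin sequences, and proves that long pin sequences have unique griddings, even after any of the symmetries is applied. The argument for cycles in~\cite{mv} also rests on uniqueness of griddings. We dispense with all of these steps. Each of our permutations consists of more copies of a path-like block than there are lines in the grid, so that under any embedding some copy is not cut by a line. We then show that the image of this copy lies in a region with too few points to hold it. The argument is the same for cycles and for paths.

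Several ingredients come from earlier work. The blocks are essentially the pin sequences with inflated ends of~\cite{mv,brignall}, which in the cyclic case are the end-inflated coils of Bevan, Brignall and Ru\v{s}kuc~\cite{bbr}. Orienting rows and columns by signs follows~\cite{vw}. The halving of rows and columns, the stacking of blocks and the digraph in Section~\ref{sec-family} are versions of the doubled matrix, the $M$-sum and the orientation digraph used in~\cite{bbr}. Parallel copies of a path are combined with the pigeonhole principle by Duron, M\"ahlmann and Toru\'nczyk~\cite{dmt} to obtain antichains of labelled graphs. For the other direction of Theorem~\ref{thm-main} we apply to grid classes a labelling device that Brignall~\cite{juxt} introduced for juxtapositions; he anticipated there that it could be so adapted. The contribution of this paper lies in the counting argument of Section~\ref{sec-antichains} and the coordinates that make it short.

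Section~\ref{sec-definitions} fixes terminology and states the results that we assume. Section~\ref{sec-pwo} proves the sufficiency of the condition in Theorem~\ref{thm-main}. Section~\ref{sec-family} constructs a family of permutations, and Section~\ref{sec-antichains} shows that it is an antichain.

\section{Definitions}\label{sec-definitions}

\paragraph{Inflations and simple permutations.} An \emph{interval} of a permutation is a set of points that is contiguous both in position and in value. A permutation is \emph{simple} if it has no interval with more than one point, other than the whole permutation. The \emph{inflation} $\sigma[\tau_1,\ldots,\tau_k]$ is obtained by replacing the $i$th point of $\sigma$ with an interval that is a copy of the non-empty permutation $\tau_i$, for each $i$. Every $\pi$ of length at least $2$ is an inflation of a simple permutation of length at least $2$ (see~\cite{aa}): take a shortest $\sigma$ with $|\sigma|\ge2$ of which $\pi$ is an inflation.

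The classes $\av{21}$ and $\av{12}$ are called \emph{monotone}. The class $\oplus21$ consists of the inflations of increasing permutations by copies of $1$ and $21$. Equivalently, it consists of the permutations in which each point belongs to at most one copy of $21$. The class $\ominus12$ is its mirror image.

\paragraph{Grid classes.} A \emph{gridding matrix} $\M$ has $m$ columns and $n$ rows, and each entry is a permutation class or is empty. We allow whole rows and columns to be empty. An \emph{$\M$-gridded permutation} is a permutation together with $m-1$ vertical and $n-1$ horizontal lines, missing its points, such that the points in each of the resulting cells form a member of the corresponding entry of $\M$. Any cell may hold no points, and those with empty entries must hold none. Embeddings of gridded permutations are required to keep each point in its cell. Forgetting the lines gives the class $\grid(\M)$.

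A class is \emph{monotone griddable} if it lies in $\grid(\M)$ for some $\M$ whose non-empty entries are monotone. We use two standard facts to pass to convenient subclasses.

\begin{theorem}[Erd\H{o}s and Szekeres~\cite{es}]\label{thm-es}
Every infinite permutation class contains $\av{21}$ or $\av{12}$.
\end{theorem}

\begin{theorem}[Huczynska and Vatter~{\cite[Theorem 2.5]{hv}}]\label{thm-hv}
A permutation class fails to be monotone griddable if and only if it contains $\oplus21$ or $\ominus12$.
\end{theorem}

\paragraph{The graphs of a matrix.} The graph $G_\M$ has the non-empty cells as its vertices, and joins two of them if they are consecutive among the non-empty cells of a row or of a column. It is easier to work with the bipartite \emph{row-column graph} $R_\M$. Its vertices are the rows and columns, and each non-empty cell is an edge joining its row to its column.

Two cells lie in the same component of $G_\M$ exactly when they lie in the same component of $R_\M$. A row or column with $d\ge1$ non-empty cells contributes $d-1$ edges to $G_\M$. So if a component of $R_\M$ has $V$ vertices and $E\ge1$ edges, then the corresponding component of $G_\M$ has $E$ vertices and $2E-V$ edges, and each of the two is a tree exactly when $E=V-1$. We may therefore replace $G_\M$ by $R_\M$ in both theorems.

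\paragraph{Labels.} An infinite sequence $x_1,x_2,\ldots$ in a quasi-order is \emph{bad} if there are no $i<j$ with $x_i\le x_j$, and the quasi-order is a \emph{well quasi-order} (\emph{wqo}) if it has no bad sequence. For permutations this is the same as partial well-order. Recall that a product of finitely many wqos is a wqo.

A \emph{$Q$-labelled} permutation, gridded or not, has an element of the quasi-order $Q$ attached to each point. Embeddings must then send each point to one whose label is at least as large. A set of permutations, gridded or not, is \emph{labelled well quasi-ordered} (\emph{lwqo}) if its $Q$-labelled members form a wqo whenever $Q$ is a wqo.

\section{Partially Well Ordered Grid Classes}\label{sec-pwo}

The induction in this section needs labels, so we prove more than Theorem~\ref{thm-main} requires.

\begin{theorem}\label{thm-pwo}
Suppose that $R_\M$ is a forest, that each component has at most one non-monotone cell, and that the entries in these cells are lwqo. Then the set of $\M$-gridded permutations is lwqo. In particular, $\grid(\M)$ is partially well-ordered.
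\end{theorem}

The first lemma shows that this covers the entries allowed in Theorem~\ref{thm-main}. It is known (see~\cite{aa}, and~\cite{bv} for the labelled form), and we include a proof by Nash-Williams' method~\cite{nw} for completeness.

\begin{lemma}\label{lem-simples}
A class $\D$ with only finitely many simple permutations is lwqo.
\end{lemma}

\begin{proof}
Let $Q$ be a wqo, and suppose that the $Q$-labelled members of $\D$ have a bad sequence. Choose one, $\pi_1,\pi_2,\ldots$, in which each $\pi_i$ is as short as possible subject to $\pi_1,\ldots,\pi_i$ beginning a bad sequence. Let $S$ be the set of labelled permutations obtained from some $\pi_i$ by deleting at least one point.

Each $\pi_i$ contributes finitely many members to $S$. Hence a bad sequence in $S$ would have a subsequence $\tau_1,\tau_2,\ldots$ with $\tau_j$ obtained from $\pi_{i_j}$ and $i_1<i_2<\cdots$. Then $\pi_1,\ldots,\pi_{i_1-1},\tau_1,\tau_2,\ldots$ would be bad, against the choice of $\pi_{i_1}$. So $S$ is a wqo.

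As $Q$ is a wqo, all but finitely many $\pi_i$ have length at least $2$. Infinitely many of these are inflations, by members of $S$, of the same simple permutation $\sigma\in\D$. Since $S^{|\sigma|}$ is a wqo, we find $i<j$ with $\pi_i\le\pi_j$, a contradiction.
\end{proof}

In particular the monotone classes are lwqo. This is Higman's lemma~\cite{higman}: if $Q$ is a wqo, then so is the set $Q^*$ of finite words over $Q$, regarded as labelled increasing permutations. The next lemma is the gridded form of the juxtaposition argument of~\cite{juxt}.

\begin{lemma}\label{lem-leaf}
Let $e$ be a monotone cell of $\M$ that is the only non-empty cell in its row or in its column, and let $\M'$ be obtained by making $e$ empty. If the $\M'$-gridded permutations are lwqo, then so are the $\M$-gridded permutations.
\end{lemma}

\begin{proof}
By symmetry, assume that $e$ is alone in its row. Let $Q$ be a wqo and let $\pi$ be a $Q$-labelled $\M$-gridded permutation. List the points in the column of $e$, but not in $e$, as $q_1,\ldots,q_r$ from left to right. They divide the points of $e$ into $r+1$ possibly empty runs, whose labels, read from left to right, are words $w_0,\ldots,w_r\in Q^*$. Delete the points of $e$, and extend the label of each remaining point by a second coordinate: $w_j$ for $q_j$, and the empty word for points in other columns. This gives a $(Q\times Q^*)$-labelled $\M'$-gridded permutation $\pi'$.

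The pairs $(w_0,\pi')$ lie in a wqo, so it suffices to check that if the pair for $\pi$ is at most the pair for $\rho$, then $\pi\le\rho$. Take an embedding of $\pi'$ in $\rho'$. The comparisons between words allow us to embed the initial run of $\pi$ in the initial run of $\rho$, and the run following each $q_j$ in the run following the image of $q_j$. The resulting map respects cells, labels and the left-to-right order. It respects the bottom-to-top order too, because the only new comparisons within a row are between points of $e$, and there the horizontal order determines the vertical order.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-pwo}]
We use induction on the number of non-empty cells. If no two edges of $R_\M$ meet, then an $\M$-gridded permutation is just a tuple of permutations from lwqo classes, compared cell by cell, and the result follows by taking a product. Otherwise some component has at least two edges, and so has two pendant edges. One of them is monotone. Making it empty preserves the hypotheses, and Lemma~\ref{lem-leaf} completes the induction.
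\end{proof}

\section{A Family of Permutations}\label{sec-family}

From now on $\M$ satisfies the hypotheses of Theorem~\ref{thm-antichain}. Thus $R_\M$ contains a cycle, or a path whose first and last edges are distinct cells that are not monotone griddable. Fix such a cycle or path, and let $k\ge2$ be its number of edges. Replacing entries by subclasses can only shrink $\grid(\M)$. So by Theorems~\ref{thm-es} and~\ref{thm-hv} we may assume that each of the $k$ cells is monotone, except that in the case of a path each end cell is $\oplus21$ or $\ominus12$. Give the \emph{sign} $+1$ to $\av{21}$ and $\oplus21$, and the sign $-1$ to $\av{12}$ and $\ominus12$.

\paragraph{The walk.} Let $v_0,v_1,\ldots$ be the walk in $R_\M$ that goes repeatedly round the cycle, or that starts at one end of the path and goes back and forth between its ends. Put $s_0=1$, and let $s_{i+1}$ be $s_i$ times the sign of the cell $v_iv_{i+1}$. Any $2k$ consecutive steps use each edge twice, so both sequences have period $\ell=2k$. The walk \emph{turns} at $i$ if $v_{i-1}=v_{i+1}$. This happens only for a path, when $k$ divides $i$, and the cell $v_iv_{i+1}$ is then an end cell.

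Draw the $m\times n$ grid in the plane, with rows and columns wide enough for the finitely many points we shall place in them. Bisect each row and each column lengthwise by a \emph{midline}, and call the halves \emph{strips}. The \emph{depth} of a point in a strip is its distance from the midline bordering that strip. Let $h_i$ be the upper or right half of $v_i$ if $s_i=1$, and the lower or left half if $s_i=-1$. The strips $h_i$ are alternately vertical and horizontal, and $h_{i+\ell}=h_i$.

\paragraph{The points.} For a real number $t\ge2$ with integer part $i$, define $p_t$ to be
\[
\text{the point of $h_i\cap h_{i+1}$ with depth $t-1$ in $h_i$ and depth $t+1$ in $h_{i+1}$.}
\]
It lies in the cell $v_iv_{i+1}$, and we call $i$ its \emph{level}, $\lev(p_t)$.

Let $L\ge3\ell$ and $a>0$ be multiples of $\ell$. The \emph{block} $B(a,L)$ consists of the $L+4$ points $p_t$ with
\[
t\in\{a,a+1,\ldots,a+L-1\}\cup\{a+\tfrac13,\ a+\tfrac23,\ a+L-\tfrac23,\ a+L-\tfrac13\}.
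\]
It has $L$ levels. The first and last are \emph{heavy}, having three points each, and the others have one point each; see Figure~\ref{fig-block}. Finally, let $N=2(m+n)$ and
\[
\pi_L=B(2L,L)\cup B(4L,L)\cup\cdots\cup B(2NL,L).
\]
Any two heavy levels of $\pi_L$ differ by at least $L-1$.

\begin{figure}[t]
\begin{center}
\begin{tikzpicture}[scale=0.36]
\draw (0,0) rectangle (17.5,17);
\draw[dashed] (10.5,0)--(10.5,17);
\draw[gray] (2,3)--(12,1)--(11,6)--(5,5)--(4,8)--(14,7)--(13,10)--(7,9)--(6,12)--(16,11)--(15,16)--(9,14);
\draw[rotate around={45:(2,3)}] (2,3) ellipse (2 and 0.6);
\draw[rotate around={45:(9,14)}] (9,14) ellipse (2 and 0.6);
\foreach \x/\y in {1/2,2/3,3/4,4/8,5/5,6/12,7/9,8/13,9/14,10/15,11/6,12/1,13/10,14/7,15/16,16/11}
  \fill (\x,\y) circle (0.2);
\foreach \x/\y/\z in {1.1/4.1/0,12.8/1/1,11.8/6.1/2,5/4.2/3,3.2/8/4,14.8/7/5,13.8/10/6,6.2/9/7,5.2/12/8,16.8/11/9,16/16/10,8/15.1/11}
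  \node at (\x,\y) {\scriptsize $\z$};
\end{tikzpicture}
\end{center}
\caption{The pattern of a block $B(a,12)$ for $\M=(\oplus21\ \ {\oplus21})$, with levels counted from $a$. The heavy levels are circled, and the midlines are not shown.}\label{fig-block}
\end{figure}

Each point in a strip $h$ is placed there by an index $j$ with $h_j=h$, which we call its \emph{visit} to $h$. Either the point has level $j$ and depth in $[j-1,j)$, or it has level $j-1$ and depth in $[j,j+1)$. The indices $j$ with $h_j=h$ all have the same parity, so the intervals $[j-1,j+1)$ are disjoint. Thus
\begin{equation}\label{eq-visits}
\text{in every strip, points of later visits have greater depth.}
\end{equation}
It also follows that no two points share a coordinate, so $\pi_L$ is a permutation of length $N(L+4)$.

Write $p\to q$ if $p$ and $q$ lie in a common strip in which $q$ has smaller depth than $p$. Say that $p$ and $q$ are \emph{crossed} if both $p\to q$ and $q\to p$. This means that they share both of their strips, and that their depths in the two strips are in opposite orders.

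\begin{lemma}\label{lem-levels}
The following hold in $\pi_L$.
\begin{enumerate}
\item[(a)] If $p\to q$, then $\lev(q)\le\lev(p)+1$.
\item[(b)] The levels of two crossed points differ by exactly $1$.
\item[(c)] Within a block, there is a directed path of at most $L$ arrows from any point to any other.
\item[(d)] In each strip, different blocks occupy disjoint intervals of depths.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $j$ and $j'$ be the visits of $p$ and $q$ to the strip in question. Then $j'\le j$ by~\eqref{eq-visits}, so $\lev(q)\le j'\le j\le\lev(p)+1$.

(b) By (a), the levels differ by at most $1$. Points of the same level are not crossed, since both of their depths increase with $t$.

(c) The strip $h_j$ gives an arrow from each point of level $j-1$ to each point of level $j$. By~\eqref{eq-visits}, the strip $h_{a+L}=h_a$ gives an arrow from each point of level $a+L-1$ to each point of level $a$. So we may proceed cyclically through the $L$ levels of $B(a,L)$, using any point of each.

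(d) The visits of $B(a,L)$ lie in $[a,a+L]$, and those of the next block begin at $a+2L$. Now apply~\eqref{eq-visits}.
\end{proof}

\begin{lemma}\label{lem-member}
The permutation $\pi_L$ lies in $\grid(\M)$.
\end{lemma}

\begin{proof}
All points lie in the $k$ chosen cells. By the choice of the $s_i$, the points in a cell of sign $+1$ lie in its lower left and upper right quarters, so two of them form a copy of $21$ only if they are crossed. Likewise, two points in a cell of sign $-1$ form a copy of $12$ only if they are crossed.

Two crossed points lie in the same cell, and have levels $i-1$ and $i$ for some $i$ by Lemma~\ref{lem-levels}(b). So the walk turns at $i$. This cannot happen in a monotone cell, and these cells are therefore correctly filled. In an end cell, the two points belong to one block $B(a,L)$, and $k$ divides each of $a$, $L$ and $i$. Hence $a+2\le i\le a+L-2$, and neither level is heavy. The walk never turns at two consecutive indices, so each point is crossed with at most one other. The points of the cell thus form a member of $\oplus21$ or $\ominus12$, according to its sign.
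\end{proof}

\section{Antichains}\label{sec-antichains}

It remains to compare the $\pi_L$ with one another. The embeddings below are embeddings of ungridded permutations, and they are free to move points between cells.

\begin{lemma}\label{lem-antichain}
The permutations $\pi_{3\ell},\pi_{4\ell},\pi_{5\ell},\ldots$ form an antichain.
\end{lemma}

\begin{proof}
Their lengths increase, so suppose for a contradiction that $\varphi$ embeds $\pi_L$ in $\pi_{L'}$, where $L<L'$.

\emph{Some block is not cut.} The strips in the drawing of $\pi_{L'}$ are separated by $2m-1$ vertical and $2n-1$ horizontal lines. Say that one of these lines \emph{cuts} a block $B$ of $\pi_L$ if, for some strip $h$ parallel to it, the line passes between two points of $\varphi(B\cap h)$. As $B$ ranges over the blocks and $h$ over the vertical strips, the sets $B\cap h$ span disjoint intervals of horizontal coordinates, by Lemma~\ref{lem-levels}(d). So do their images. Hence a vertical line cuts at most one block, and similarly so does a horizontal line. There are fewer than $N$ lines, so some block $B=B(a,L)$ is not cut. For every $i$, the set $\varphi(B\cap h_i)$ then lies in a single strip parallel to $h_i$, and so $\varphi$ either preserves or reverses the order by depth on $B\cap h_i$.

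\emph{The same alternative holds for every $i$.} Suppose that it differs for $h_i$ and $h_{i+1}$, where by periodicity we may take $a\le i<a+\ell$. The points $p_i$, $p_{i+\ell}$ and $p_{i+2\ell}$ of $B$ lie in both strips, and have the same order by depth in each. Their images are therefore pairwise crossed. This contradicts Lemma~\ref{lem-levels}(b), as three integers cannot pairwise differ by exactly $1$. Thus $\varphi$ preserves all the arrows between points of $B$, or reverses all of them.

\emph{The image is too small.} In either case, Lemma~\ref{lem-levels}(c) gives a directed path of at most $L$ arrows from any point of $\varphi(B)$ to any other. By Lemma~\ref{lem-levels}(a), the set $\varphi(B)$ lies within $L+1$ consecutive levels of $\pi_{L'}$. At most one of these is heavy, because $L'-1\ge L+\ell-1>L$. So together they hold at most $L+3$ points, whereas $B$ has $L+4$.
\end{proof}

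\begin{proof}[Proof of Theorem~\ref{thm-antichain}]
Combine Lemmas~\ref{lem-member} and~\ref{lem-antichain}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
If $G_\M$ is a forest with at most one non-monotone cell in each component, then $\grid(\M)$ is partially well-ordered by Lemma~\ref{lem-simples} and Theorem~\ref{thm-pwo}. If not, then Theorem~\ref{thm-antichain} applies: the non-monotone entries are not monotone griddable, and in particular all non-empty entries are infinite.
\end{proof}

\section{Concluding Remarks}

\paragraph{Other entries.} The hypothesis on simple permutations was used only through Lemma~\ref{lem-simples}. Theorem~\ref{thm-main} therefore remains true when ``has only finitely many simple permutations'' is weakened to ``is lwqo''. For all such matrices, $\grid(\M)$ is lwqo as soon as it is partially well-ordered.

\paragraph{Single blocks.} The price of avoiding unique griddings is that each $\pi_L$ is $N$ times as long as one block. The antichains of~\cite{mv,brignall} are made from single pin sequences and are more economical. Finer questions, such as which subclasses of a given grid class are partially well-ordered, call for control of individual blocks, as in~\cite{bbr}.

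\end{document}
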